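\documentclass[reprint,onecolumn,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact phase boundary of the minimum vertex cover problem in stochastic block models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finding a minimum vertex cover (Min-VC) is NP-hard, yet random instances can be easy. For the sparse stochastic block model, Suzuki and Kabashima used the cavity method to predict that the replica-symmetric solution, once lost, returns when the connections between communities become strong enough. Here we determine rigorously where that solution is exact. For any number of communities and any affinity matrix, we prove a variational lower bound on the Min-VC ratio, and we show that it is attained if and only if some optimizer is stable or marginally stable under warning propagation. No convexity is assumed. For two equal communities we obtain the reentrant boundary in closed parametric form; it exists precisely for in-degrees below $e$. Throughout the exact region, a polynomial-time algorithm finds a nearly minimum cover without being given the communities.
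\end{abstract}

\maketitle

\section{Introduction}

The minimum vertex cover problem (Min-VCP) asks for the fewest vertices that touch all edges of a graph. It models tasks such as placing monitors in a network, and it is a standard test case for comparing worst-case and typical-case difficulty.

On the Erd\H{o}s--R\'enyi model (ERM) with mean degree $c\le e$, leaf removal solves the problem asymptotically \cite{KS,BG}. Replica and cavity calculations place the breaking of replica symmetry (RS) at $c=e$ \cite{WH0,WH,WZ}. Suzuki and Kabashima \cite{SK} extended these calculations to the stochastic block model (SBM), deriving an RS cover ratio and a stability condition for warning propagation (WP). For two equal communities they predicted a reentrant transition: stability is lost at $c_{\rm in}+c_{\rm out}=e$ and regained at large $c_{\rm out}$. Their argument is heuristic and is supported by simulations.

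To our knowledge, existing rigorous results do not reach this reentrant phase. Leaf removal leaves an extensive core there. Matchings are understood on locally tree-like graphs \cite{BLS} and have been studied in SBM \cite{BCSS}, but K\"onig's theorem requires $c_{\rm in}=0$. Convergence of WP \cite{CLR} does not imply optimality. Planted independent sets have been treated at sufficiently large degree \cite{FO}. Interpolation bounds \cite{FL,PT,BGT} need a positive semidefinite affinity matrix, which fails exactly when $c_{\rm out}>c_{\rm in}$. The recent proofs of the M\'ezard--Parisi formula \cite{Pan,OAI} rely on such bounds and concern a single species. The recent solutions of non-convex models \cite{CIM,CHI} concern fully connected Gaussian interactions.

This study removes the convexity requirement for Min-VCP. Let $\pi_z$ be the community proportions and $C=(c_{z,z'})$ the matrix of mean degrees, and define on $[0,1]^K$
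\begin{equation}\label{eq:Psi}
\Psi(\rho)=\sum_z\pi_z\rho_z(1-\ln\rho_z)-\frac12\sum_{z,z'}\pi_zc_{z,z'}\rho_z\rho_{z'},\qquad \Psi^*=\max\Psi .
\end{equation}
We prove three statements.
\begin{enumerate}
\item In every SBM the Min-VC ratio is asymptotically at least $1-\Psi^*$ (Theorem~\ref{th:upper}).
\item It converges to $1-\Psi^*$ if and only if, at some maximizer $\rho$, the matrix $\mathrm{diag}(\rho)C$ has spectral radius at most one (Theorems~\ref{th:lower} and \ref{th:strict}).
\item For two equal communities this region has an explicit boundary (Theorem~\ref{th:two}), and a polynomial-time algorithm is nearly optimal on all of it (Theorem~\ref{th:alg}).
\end{enumerate}
These results prove the reentrant transition of Ref.~\cite{SK} up to and including its boundary. They also select the correct fixed point when stable ones compete, and they correct the location of the bifurcation reported there.

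We borrow from Mourrat \cite{Mou} the idea of working at a contact point with a trial function, where convexity forces concentration; see Ref.~\cite{DM} for its use in SBM inference. The new ingredient is an elementary ground-state correlation inequality (Lemma~\ref{lem:edge}), which takes the place of ultrametricity and synchronization. Fractional cavity fields as a sign of RS instability go back to Ref.~\cite{WH}. A functional of the form (\ref{eq:Psi}) also appears in a different problem, the probability that a random vertex set is independent at large degree \cite{JPPS}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:frame} treats the general SBM, and Sec.~\ref{sec:two} treats two equal communities. Section~\ref{sec:sum} summarizes the results and lists what remains open.

\section{Definitions}\label{sec:def}

\subsection{Minimum vertex cover problem}

Let $G$ have $N$ vertices. A set is a vertex cover exactly when its complement is independent, that is, spans no edge. Hence the Min-VC ratio is $1-\alpha(G)/N$, where $\alpha(G)$ is the largest size of an independent set. We work with $\alpha$.

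\subsection{Random graph models}

Fix $K$, probabilities $\pi_1,\dots,\pi_K>0$, and numbers $c_{z,z'}\ge0$ with $\pi_zc_{z,z'}=\pi_{z'}c_{z',z}$. In SBM the labels $z_i$ are drawn independently from $\pi$. Each pair $i,j$ is then joined independently with probability $c_{z_i,z_j}/(N\pi_{z_j})$. ERM is the case $K=1$. The symmetric SBM (SSBM) with two communities has $\pi=(\frac12,\frac12)$, diagonal entries $c_{\rm in}$ and off-diagonal entries $c_{\rm out}$.

Changing the edges at one vertex changes $\alpha$ by at most one. The Efron--Stein inequality therefore gives $\mathrm{Var}\,\alpha\le N$, and our statements about $\E\alpha/N$ also hold for $\alpha/N$ in probability.

Products and functions of vectors are taken componentwise. We put
\begin{equation}
\ip{x}{y}=\sum_z\pi_zx_zy_z,\qquad Q(x)=\tfrac12\ip{x}{Cx}.
\end{equation}
The matrix $C$ is self-adjoint for this inner product, but $Q$ need not be convex.

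\section{Analytical framework}\label{sec:frame}

\subsection{Statistical mechanical formulation}

We embed the problem in a family of weighted zero-temperature systems. In this subsection and the next we condition on the labels, so that the communities $V_z$ are fixed and $|V_z|/N\to\pi_z$.

Fix $\varepsilon\in(0,\frac12)$. Let $\mu=(z,k)$ range over $\{1,\dots,K\}\times\{1,2\}$, and let $J_k=[\frac{k-1}2,\frac k2]$. The parameters are $\tau\in[0,1]$, $r\in[0,\infty)^{2K}$ and $t\in[0,2\varepsilon]^{2K}$. All vertices start with weight one, and we add three independent Poisson families.
\begin{itemize}
\item \emph{Edges.} For each ordered pair $(z,z')$ there are $\mathrm{Poisson}(\tau N\pi_zc_{z,z'}/2)$ edges, with uniform endpoints in $V_z$ and $V_{z'}$. A vertex with a loop belongs to no independent set.
\item \emph{Fields.} For each $\mu=(z,k)$ there are $\mathrm{Poisson}(N\pi_zr_\mu)$ fields. Each lowers the weight of a uniform vertex of $V_z$ by $k/2$.
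\item \emph{Probes.} For each $\mu=(z,k)$ there are $\mathrm{Poisson}(\varepsilon N)$ probes. Each lowers the weight of a uniform vertex of $V_z$ by $S+t_\mu$, where $S$ is its own uniform variable on $J_k$.
\end{itemize}
Let $w(I)$ be the total weight of $I$, let $X=\max_Iw(I)$ over independent sets, and put $F_N(\tau,r,t)=\E X/N$. Weights are at most one, so exposing one vertex at a time again gives $\mathrm{Var}\,X\le N$.

At $\tau=1$ the edges can be coupled with those of SBM up to $o(N)$ discrepancies in expectation. Each discrepancy or probe changes $X$ by at most one, and $F_N$ decreases with $\tau$. Thus
\begin{equation}\label{eq:end}
\E\alpha/N\le F_N(\tau,0,t)+2K\varepsilon+o(1).
\end{equation}

It is convenient to describe $r$ also by the coordinates $h_z=r_{z,2}+r_{z,1}/2$ and $g_z=r_{z,1}/2$, which range over $0\le g\le h$. At $\tau=0$ the vertices decouple. A vertex keeps positive weight only if it receives no field or a single half field. Hence, uniformly for bounded $r$,
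\begin{equation}\label{eq:start}
F_N(0,r,t)\le\psi(r)+o(1),\qquad \psi=\ip{1}{e^{-h-g}(1+g)}.
\end{equation}

\subsection{Cavity method}

Define the cavity cost of a vertex by
\begin{equation}
\delta_i=X-\max_{I\not\ni i}w(I)\in[0,1].
\end{equation}
Lowering the weight of $i$ by $s\ge0$ lowers $X$ by $\min(\delta_i,s)$. Adding the edge $ij$ lowers $X$ by $\min(\delta_i,\delta_j)$. Both identities hold on any graph.

Let $i\in V_z$ and $j\in V_{z'}$ be fresh independent uniform vertices, and let $S,S'$ be fresh independent uniform variables on $J_k$. Put $m_{z,k}=\Pp(\delta_i>S)$, so that $1\ge m_{z,1}\ge m_{z,2}\ge0$. Differentiating in the Poisson intensities gives
\begin{equation}\label{eq:der}
\frac{\partial F_N}{\partial r_{z,k}}=-\frac{\pi_z}2\sum_{l\le k}m_{z,l},\qquad
\frac{\partial F_N}{\partial\tau}=-\frac12\sum_{z,z'}\pi_zc_{z,z'}\,\E\min(\delta_i,\delta_j).
\end{equation}

\subsubsection{Correlation of cavity costs}

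The RS ansatz treats $\delta_i$ and $\delta_j$ as independent. We prove a one-sided version of this. Suppose that, for given $(\tau,r)$,
\begin{equation}\label{eq:contact}
t\ \text{ maximizes }\ F_N(\tau,r,t)-\sum_\mu(t_\mu-\varepsilon)^2\ \text{ on }[0,2\varepsilon]^{2K}.
\end{equation}
Select an optimal set by a fixed rule. Let $\varepsilon NR_\mu$ be the number of probes of class $\mu$ that sit on its vertices.

\emph{Step 1: $R_\mu$ concentrates.} The function $F_N$ is $\varepsilon$-Lipschitz in $t_\mu$, so (\ref{eq:contact}) forces $|t_\mu-\varepsilon|\le\varepsilon/2$. Let $\zeta=N^{-1/4}\le\varepsilon/2$, and let $X_\pm$ be the value of $X$ when $t_\mu$ is replaced by $t_\mu\pm\zeta$. Using the selected set as a candidate for $X_\pm$ gives
\begin{equation}
\frac{X-X_+}{\zeta\varepsilon N}\le R_\mu\le\frac{X_--X}{\zeta\varepsilon N}.
\end{equation}
By (\ref{eq:contact}), $\E(X_++X_--2X)\le2\zeta^2N$. The means of the two bounds therefore differ by at most $2\zeta/\varepsilon$. Each bound has standard deviation at most $2\sqrt N/(\zeta\varepsilon N)=2\zeta/\varepsilon$. Hence
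\begin{equation}\label{eq:var}
\mathrm{Var}\,R_\mu\le36/(\varepsilon^2\sqrt N).
\end{equation}

\emph{Step 2: moments of $R_\mu$.} We use the Mecke formula \cite{LP}. It says that the expected sum over ordered $n$-tuples of distinct Poisson points is obtained by adding $n$ fresh points and multiplying by their total intensities.

Add one probe of strength $s>0$ at $i$. Then $i$ lies in every optimal set if $\delta_i>s$, and in none if $\delta_i<s$. Ties have probability zero. Since $S$ has density $2$, for $\mu=(z,k)$ we get
\begin{equation}\label{eq:first}
\E R_\mu=\Pp(\delta_i>S+t_\mu)\in[m_\mu-4\varepsilon,\ m_\mu].
\end{equation}

Now add two probes, of strengths $s$ at $i$ and $s'$ at $j$, and suppose that a new optimal set $I$ contains both vertices. In terms of the old weights, every independent set $I'\not\ni i$ satisfies
\[
w(I)-s-s'\ge w(I')-s'.
\]
Thus $\delta_i\ge s$, and likewise $\delta_j\ge s'$. For $\mu=(z,k)$ and $\nu=(z',k)$ it follows that
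\begin{equation}\label{eq:second}
\E R_\mu R_\nu\le\Pp(\delta_i>S,\ \delta_j>S')+\frac1{\varepsilon N}.
\end{equation}
The last term accounts for counting the same probe twice.

\emph{Step 3: the cost of an edge.} Given the costs, the integral of $\mathbf 1\{\delta_i>s,\delta_j>s\}$ over $s\in J_k$ is half the minimum of the conditional probabilities of $\delta_i>S$ and $\delta_j>S'$. The minimum of two probabilities is at least their product. Therefore $\E\min(\delta_i,\delta_j)$ is at least half the sum over $k$ of the probabilities on the right of (\ref{eq:second}). Together with (\ref{eq:var}) and (\ref{eq:first}), this proves the following.

\begin{lemma}\label{lem:edge}
If (\ref{eq:contact}) holds and $N\ge(2/\varepsilon)^4$, then for all $z,z'$,
\[
\E\min(\delta_i,\delta_j)\ge\frac12\sum_{k=1}^2m_{z,k}m_{z',k}-8\varepsilon-\frac{37}{\varepsilon^2\sqrt N}.
\]
\end{lemma}

The lemma holds for each pair of communities separately. For this reason we shall need only that the entries of $C$ are nonnegative.

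\subsubsection{Comparison with a trial function}

Let $\chi$ be a bounded $C^1$ function of $r\in[0,\infty)^{2K}$. In the coordinates $(h,g)$, define
\begin{equation}
\pi_zp_z=-\partial\chi/\partial h_z,\qquad \pi_zd_z=-\partial\chi/\partial g_z .
\end{equation}
We call $\chi$ a \emph{trial function} if $\chi\ge\psi$ and $0\le d\le p\le2$ everywhere. Put
\begin{equation}\label{eq:B}
B[\chi]=\sup_{0\le g\le h}\bigl\{\chi+\ip hp+\ip gd-Q(p)-Q(d)\bigr\},
\end{equation}
and assume that this is finite. Set $n_{z,1}=p_z+d_z$ and $n_{z,2}=p_z-d_z$. Then $n_{z,1}\ge n_{z,2}\ge0$, and $\partial\chi/\partial r_{z,k}=-\frac{\pi_z}2\sum_{l\le k}n_{z,l}$.

Fix $\eta>0$. Over $\tau\in[0,1-\varepsilon]$ and all $r,t$, maximize
\begin{equation}
\Gamma=F_N(\tau,r,t)-(1-\tau)\chi\Bigl(\frac r{1-\tau}\Bigr)-(B[\chi]+\eta)\tau-\varepsilon\sum_\mu r_\mu-\sum_\mu(t_\mu-\varepsilon)^2 .
\end{equation}
Since $F_N$ and $\chi$ are bounded, the maximum is attained, at a point where $r$ is bounded uniformly in $N$. Condition (\ref{eq:contact}) holds there. Below, $\chi,p,d,n,h,g$ are evaluated at $r/(1-\tau)$. Constants in $O(\varepsilon)$ depend only on $\pi$ and $C$, and $o(1)$ refers to $N\to\infty$ at fixed $\varepsilon$.

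Increasing $r_\mu$ is always allowed, so $\partial\Gamma/\partial r_\mu\le0$. By (\ref{eq:der}),
\begin{equation}
\sum_{l\le k}m_{z,l}\ge\sum_{l\le k}n_{z,l}-O(\varepsilon)\qquad(k=1,2).
\end{equation}
We now use the identity $x_1y_1+x_2y_2=(y_1-y_2)x_1+y_2(x_1+x_2)$ twice, first with $y=m_{z',\cdot}$ and then with $y=n_{z,\cdot}$. Both are nonnegative and nonincreasing, so
\begin{equation}
\sum_km_{z,k}m_{z',k}\ge\sum_kn_{z,k}m_{z',k}-O(\varepsilon)\ge\sum_kn_{z,k}n_{z',k}-O(\varepsilon).
\end{equation}
Lemma~\ref{lem:edge} and (\ref{eq:der}) give $\partial F_N/\partial\tau\le-Q(p)-Q(d)+O(\varepsilon)+o(1)$. Hence
\begin{equation}
\frac{\partial\Gamma}{\partial\tau}=\frac{\partial F_N}{\partial\tau}+\chi+\ip hp+\ip gd-B[\chi]-\eta\le-\eta+O(\varepsilon)+o(1).
\end{equation}
This is negative for small $\varepsilon$ and large $N$, so the maximum must lie at $\tau=0$. There, (\ref{eq:start}) and $\chi\ge\psi$ give $\max\Gamma\le o(1)$.

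Evaluate $\Gamma$ at $\tau=1-\varepsilon$, $r=0$, $t_\mu=\varepsilon$, and use (\ref{eq:end}). Letting $N\to\infty$, then $\varepsilon\to0$, then $\eta\to0$ bounds the conditional mean of $\alpha/N$ by $B[\chi]$. Since $|V_z|/N\to\pi_z$ almost surely, we may average over the labels.

\begin{lemma}\label{lem:comp}
Every trial function satisfies $\limsup_N\E\alpha/N\le B[\chi]$.
\end{lemma}

\subsection{Density evolution}

WP acts on binary messages along directed edges by the rule
\begin{equation}\label{eq:WP}
u_{j\to i}=\prod_{l\in\partial j\setminus i}(1-u_{l\to j}),
\end{equation}
where $\partial j$ is the set of neighbors of $j$. A message equal to one is called a warning. The density evolution of Ref.~\cite{SK} has fixed points
\begin{equation}\label{eq:DE}
\rho=e^{-C\rho},
\end{equation}
where $\rho_z$ is the probability that a vertex of community $z$ sends a warning.

Extend $\Psi$ to $[0,\infty)^K$ by the formula (\ref{eq:Psi}). Its gradient with respect to $\ip\cdot\cdot$ is $-\ln\rho-C\rho$. The $z$th component is negative for $\rho_z>1$ and tends to $+\infty$ as $\rho_z\to0$. Thus the extension has the same maximum $\Psi^*$, and every maximizer solves (\ref{eq:DE}). At any solution,
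\begin{equation}\label{eq:RS}
\Psi(\rho)=\ip1\rho+\tfrac12\ip\rho{C\rho},
\end{equation}
and $1-\Psi(\rho)$ is the RS cover ratio of Ref.~\cite{SK}.

Take $\chi=\ip1{e^{-h}}$. This is a trial function, because $e^{-g}(1+g)\le1$, $p=e^{-h}$ and $d=0$. The braces in (\ref{eq:B}) equal $\Psi(e^{-h})$. Lemma~\ref{lem:comp} yields our first result.

\begin{theorem}\label{th:upper}
In every SBM, $\limsup_N\E\alpha/N\le\Psi^*$.
\end{theorem}

\subsection{Stability analysis}

For a solution of (\ref{eq:DE}), let $A=\mathrm{diag}(\rho)C$ and let $\lambda(\rho)$ be its spectral radius. This is the bug proliferation matrix of Refs.~\cite{WZ,SK}. We call $\rho$ \emph{stable} if $\lambda(\rho)\le1$, which includes the marginal case.

\subsubsection{Stable fixed points}\label{sec:stable}

Let $\rho$ be stable. We construct an independent set of density $\Psi(\rho)$.

The local weak limit of the labeled SBM is the tree $T$ whose root has a label drawn from $\pi$, and in which a vertex of label $z$ has $\mathrm{Poisson}(c_{z,z'})$ children of label $z'$ \cite{BJR}. Such a limit is unimodular \cite{AL}. In particular, the mass transport principle holds, and a property that holds almost surely at the root holds almost surely at every vertex.

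For $x\ge0$ define the increasing map $\Lambda(x)=\rho(1-e^{-Cx})$. We have $\Lambda(x)\le Ax$, strictly in each coordinate where $\Lambda(x)>0$. The matrix $A$ is self-adjoint for the inner product $\sum_z\pi_zx_zy_z/\rho_z$, so its norm is $\lambda(\rho)\le1$. Comparing norms shows that, for $x\ge0$,
\begin{equation}\label{eq:zero}
x=\Lambda(x)\quad\text{or}\quad x=\Lambda(Ax)\qquad\Longrightarrow\qquad x=0 .
\end{equation}
In particular, the decreasing iterates $\Lambda^L(\rho)$ tend to zero.

\emph{Step 1: convergence of the messages.} We use a bivariate recursion of the kind studied in Ref.~\cite{AB}. Give each vertex at depth $L+1$ a pair of upward messages $(u,u')$. Assume that the pairs are independent given the tree down to that depth, that their law depends only on the label $z$, and that both marginals have mean $\rho_z$. Propagate both messages upward by (\ref{eq:WP}).

By (\ref{eq:DE}), the marginals are preserved. If $x_z=\Pp(u=1,u'=0)$ at one level, then $\Pp(u=u'=1)=e^{-C(\rho+x)}$ at the next, so $x$ becomes $\Lambda(x)$. For a child of the root with label $z$ we obtain
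\begin{equation}\label{eq:forget}
\Pp(u\ne u')\le2\Lambda^L(\rho)_z\longrightarrow0 .
\end{equation}

Now initialize all messages $u_{j\to i}$ independently with means $\rho_{z_j}$, and let $u^L$ be the result of $L$ parallel updates. Applying (\ref{eq:forget}) to $u^L$ and $u^{L+L'}$ shows that the messages into the root converge in probability. By unimodularity, all messages converge almost surely along a subsequence. The limit $u^*$ solves (\ref{eq:WP}) and does not depend on the choice of root. Its upward messages have means $\rho_z$, and those from disjoint subtrees are independent given the labels of their senders.

\emph{Step 2: classification of the vertices.} Call a vertex \emph{unwarned} if it receives no warning. By (\ref{eq:WP}), all its neighbors receive at least two. If $i$ receives exactly one warning, from $\bar\imath$, then $\bar\imath$ receives exactly one, from $i$. We call these two vertices \emph{paired}. The root is unwarned with probability $\ip1\rho$, and it is paired with probability $\ip\rho{C\rho}$.

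A \emph{chain} of length $m$ from a paired vertex $i$ is a walk $i,j_1,\bar\jmath_1,\dots,j_m,\bar\jmath_m$ through paired vertices whose edges alternately do not and do join partners. Let $H(i)$ be the supremum of the lengths of the chains from $i$.

We claim that $H$ is finite. A chain from the root runs downward. Along it, each $j_l$ has exactly one warning child, namely $\bar\jmath_l$. Let $\varphi_{m,z}$ be the probability that a vertex of label $z$ sends a warning upward and has $m$ such consecutive pairs below it. Then $\varphi_0=\rho$.

The probability of having exactly one warning child, with $m$ such pairs below that child, is $e^{-C\rho}\,C\varphi_m=A\varphi_m$. A vertex of this kind sends no warning upward. Poisson thinning therefore gives $\varphi_{m+1}=\Lambda(A\varphi_m)$. The sequence $\varphi_m$ decreases, and its limit is zero by (\ref{eq:zero}). This proves the claim.

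\emph{Step 3: selection.} Select every unwarned vertex. From each pair select the vertex with smaller $H$, breaking ties by independent uniform marks. This is the usual ordering rule for 2-SAT \cite{APT}. If two selected paired vertices $i,j$ were adjacent, then
\[
H(i)>H(\bar\jmath)\ge H(j)>H(\bar\imath)\ge H(i),
\]
which is impossible. The selected set is thus independent. By mass transport, a paired root is selected with probability $\frac12$. The density of the set is therefore (\ref{eq:RS}).

\emph{Step 4: finite graphs.} Let \emph{rule $m$} be the above selection with $H$ replaced by $\min(H,m)$, followed by discarding every selected vertex that has a selected neighbor. Here two vertices count as paired when each receives its only warning from the other. Rule $m$ has bounded range, and it outputs an independent set for any messages on any graph.

On $T$ with messages $u^L$, the probability that it keeps the root tends to $\Psi(\rho)$ as $L\to\infty$ and then $m\to\infty$. For fixed $L$ and $m$, the decision depends on a bounded neighborhood only. Local weak convergence transfers it to SBM.

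\begin{theorem}\label{th:lower}
If $\rho$ is a stable solution of (\ref{eq:DE}), then $\liminf_N\E\alpha/N\ge\Psi(\rho)$. Consequently, if some maximizer of $\Psi$ is stable, the Min-VC ratio converges in probability to $1-\Psi^*$.
\end{theorem}

Stability alone does not identify the answer. In a bipartite SBM with $\pi_1>\pi_2$ and large degrees, there are stable fixed points near $(1,0)$ and $(0,1)$, with values near $\pi_1$ and $\pi_2$. Theorem~\ref{th:lower} selects the first.

\subsubsection{Unstable maximizers}

Suppose that $\lambda(\rho)>1$ on the whole compact set $\mathcal M$ of maximizers. We use the half fields to improve the trial function.

For $\rho\in[0,1]^K$, let $v(\rho)$ be the unit Perron vector of the positive matrix $(c_{z,z'}\rho_{z'}+\eta)$, where $\eta>0$. It is smooth in $\rho$ and strictly positive. Its eigenvalue is at least $\lambda(\rho)$. Hence, uniformly on $\mathcal M$,
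\[
D(\rho):=\ip{\rho v}{C(\rho v)}-\ip\rho{v^2}\ge(\lambda(\rho)-1)\ip\rho{v^2}-O(\eta).
\]
Fix $\eta$ small. Then $\mathcal M$ has a relatively open neighborhood $\mathcal U$ in $[0,1]^K$ on which $D\ge D_0>0$ and all $\rho_z$ are bounded away from zero.

Write $\rho=e^{-h}$ and $\sigma=1-e^{-g}$. For small $\kappa>0$, take
\begin{equation}
\chi=\ip{\rho}{1-\kappa v\sigma+\tfrac12\kappa^2v^2}.
\end{equation}
Comparing derivatives in $g$ shows that
\begin{equation}\label{eq:elem}
1-e^{-g}(1+g)\ge\sigma^2/2 .
\end{equation}
Since $1-\kappa v\sigma+\frac12\kappa^2v^2\ge1-\sigma^2/2$, we have $\chi\ge\psi$. Furthermore, $\partial/\partial h_z=-\rho_z\,\partial/\partial\rho_z$ gives, uniformly in $(h,g)$,
\begin{equation}
d=\kappa\rho v(1-\sigma),\qquad p=\rho+\xi,\qquad \xi_z=\rho_z\,O(\kappa|\sigma|+\kappa^2).
\end{equation}
So $\chi$ is a trial function for small $\kappa$. The braces in (\ref{eq:B}) now equal
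\begin{equation}\label{eq:exp}
\Psi(\rho)+\ip{h-C\rho}\xi-Q(\xi)-\kappa\ip{\rho v}{1-e^{-g}(1+g)}+\frac{\kappa^2}2\ip\rho{v^2}-Q(d).
\end{equation}

Outside $\mathcal U$, the first term is below $\Psi^*$ by a fixed amount. The other terms are $O(\kappa)$, because $h_z\rho_z$ is bounded.

Inside $\mathcal U$, recall that $h-C\rho$ is the gradient of $\Psi$. By Taylor's theorem, the first three terms sum to $\Psi(\rho+\xi)+O(|\xi|^2)$, which is at most $\Psi^*+O(\kappa^2|\sigma|^2+\kappa^4)$. By (\ref{eq:elem}), the fourth term is at most $-c_0\kappa|\sigma|^2$ for a constant $c_0>0$. The last two terms sum to $-\kappa^2D/2+O(\kappa^2|\sigma|)$. The fourth term absorbs the errors involving $\sigma$, up to $O(\kappa^3)$. Thus (\ref{eq:exp}) is at most
\[
\Psi^*-D_0\kappa^2/2+O(\kappa^3).
\]
It follows that $B[\chi]<\Psi^*$ for small $\kappa$, and Lemma~\ref{lem:comp} gives the converse of Theorem~\ref{th:lower}.

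\begin{theorem}\label{th:strict}
If no maximizer of $\Psi$ is stable, then $\limsup_N\E\alpha/N<\Psi^*$.
\end{theorem}

\section{Results for SSBM with two communities}\label{sec:two}

We now make the criterion explicit and show that it is algorithmic. Write $a=c_{\rm in}$, $b=c_{\rm out}$, $c=a+b>0$ and $\Delta=b-a$. Let $W$ be the Lambert function.

\subsection{Stability analysis}

The only symmetric fixed point is $\rho_1=\rho_2=W(c)/c$. It has $\lambda=W(c)$, so it is stable exactly for $c\le e$.

The other fixed points, which we call polarized, have the form $\rho=(e^{-\ell+\theta},e^{-\ell-\theta})$ with $\theta>0$, up to exchanging the communities. Set
\begin{equation}
f=\theta\coth\theta>1,\qquad \omega=\frac{2\theta}{\sinh2\theta},\qquad\text{so that}\qquad \omega f=\frac{\theta^2}{\sinh^2\theta}<1 .
\end{equation}
Adding and subtracting the logarithms of (\ref{eq:DE}) gives $c=\ell e^\ell/\cosh\theta$ and $\Delta=\theta e^\ell/\sinh\theta$. Equivalently,
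\begin{equation}\label{eq:ab}
a=\frac{e^\ell(\ell-f)}{2\cosh\theta},\qquad b=\frac{e^\ell(\ell+f)}{2\cosh\theta}.
\end{equation}

\emph{Existence and uniqueness.} At fixed $c$ we have $\ell=W(c\cosh\theta)$, and we must solve $f/\ell=\Delta/c$, where $\Delta/c\le1$. Wherever $f\le\ell$, the identity $\theta\tanh\theta=f-\omega$ gives
\begin{equation}
\theta\frac d{d\theta}\ln\frac f\ell=1-\omega-\frac{f-\omega}{1+\ell}\ge\frac{1-\omega f}{1+f}>0 .
\end{equation}
Thus $f/\ell$ is strictly increasing on any interval $(0,\theta_0]$ at whose right end it is at most one. Its limit at zero is $1/W(c)$. Hence there is at most one solution $\theta>0$, and there is none unless
\begin{equation}\label{eq:bif}
\Delta\,W(c)>c .
\end{equation}
If (\ref{eq:bif}) holds, the second derivative of $\Psi$ at the symmetric point in the direction $(1,-1)$ is $\Delta-c/W(c)>0$. The polarized fixed points then exist and are the maximizers. Otherwise the symmetric point is the only maximizer.

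Condition (\ref{eq:bif}) implies $c>e$. For $a>0$ the bifurcation therefore occurs strictly after the symmetric point loses stability. This corrects Ref.~\cite{SK}, which places it at $c=e$ also for $c_{\rm in}=1$.

\emph{Stability.} At a polarized point, $\mathrm{tr}\,A=\ell-f$ and $\det A=-\ell\omega<0$. So $\lambda\le1$ is equivalent to $\det(1-A)\ge0$, that is, to
\begin{equation}
\ell\le\ell_*(\theta):=\frac{1+f}{1+\omega}.
\end{equation}
This always holds for $a=0$, since then $\ell=f<\ell_*$. The curve of marginal stability is
\begin{equation}\label{eq:curve}
a_*(\theta)=\frac{e^{\ell_*}(\ell_*-f)}{2\cosh\theta},\qquad b_*(\theta)=\frac{e^{\ell_*}(\ell_*+f)}{2\cosh\theta},\qquad 0<\theta<\infty .
\end{equation}

\emph{Shape of the boundary.} Let $q=\ell_*-f=(1-\omega f)/(1+\omega)$. It increases from $0$ to $1$, because $\omega$ and $\omega f$ both decrease from $1$ to $0$. Also,
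\[
q'/q\ge-(\omega f)'=2\omega f(f-1)/\theta .
\]
From $a_*=qe^{q+f}/(2\cosh\theta)$ we obtain
\begin{equation}
(\ln a_*)'=\frac{q'}q+q'-\frac{\omega(f-1)}\theta>0 .
\end{equation}
Hence $a_*$ increases strictly from $0$ to $e$. For $0<a<e$, define $b_{\rm c}(a)=b_*(a_*^{-1}(a))$.

Fix $a>0$. For each $\theta>0$, Eq.~(\ref{eq:ab}) determines a unique $\ell>f$ and hence a value $b(\theta)$. This function is continuous, and it is injective by the uniqueness shown above. It satisfies $b\ge\Delta\ge2\theta$, so it is increasing. At fixed $\theta$, the value of $a$ increases with $\ell$, so stability is equivalent to $a\le a_*(\theta)$. This is impossible for $a\ge e$. For $a<e$ it is equivalent to $b\ge b_{\rm c}(a)$. Theorems~\ref{th:lower} and \ref{th:strict} now give the phase diagram.

\begin{theorem}\label{th:two}
In SSBM with two communities, the Min-VC ratio converges in probability to $1-\Psi^*$ if
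\begin{equation}\label{eq:region}
c_{\rm in}+c_{\rm out}\le e,\quad\text{or}\quad c_{\rm in}=0,\quad\text{or}\quad 0<c_{\rm in}<e\ \text{ and }\ c_{\rm out}\ge b_{\rm c}(c_{\rm in}).
\end{equation}
At all other parameters it exceeds $1-\Psi^*$ by a positive constant, with probability tending to one.
\end{theorem}

For every $0<c_{\rm in}<e$, the interval $e-c_{\rm in}<c_{\rm out}<b_{\rm c}(c_{\rm in})$ on which the formula fails is nonempty. For example, at $c_{\rm in}=1$ the formula fails beyond $c_{\rm out}=e-1$, the bifurcation (\ref{eq:bif}) occurs at $c_{\rm out}\approx5.32$, and the formula is exact again from $c_{\rm out}\approx8.15$.

\subsection{Algorithmic validation}

The construction of Sec.~\ref{sec:stable} uses the labels only to initialize the messages. For $c\le e$ the initialization does not depend on them. For $a=0$ the graph is bipartite, and maximum matching solves the problem. It remains to remove the labels in the reentrant phase. Let $\rho$ be the maximizer with $\rho_1>\rho_2$.

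We use the following result \cite{Mas,MNS2,BLM}. If $\Delta^2>c$, there are $\eta_0>0$ and a polynomial-time algorithm whose output $\hat z$, with probability tending to one, agrees with the labels or their exchange on at least $(\frac12+\eta_0)N$ vertices. It applies here, because (\ref{eq:bif}) gives
\[
\Delta^2>e^{2W(c)}>W(c)e^{W(c)}=c .
\]

\emph{Step 1: amplifying a weak bias.} Suppose that the vertices at some depth of $T$ carry independent bits whose means $x=(x_1,x_2)$ depend on their labels. Two operations need no labels. A WP step produces bits one level higher, with means $e^{-Cx}$. A \emph{channel} replaces a bit $u$ by a Bernoulli$(\beta_u)$ bit, which gives means $\beta_0+(\beta_1-\beta_0)x$.

For $y\ge0$, let $s=s(y)$ be the unique solution of $s=e^{-cs}\cosh(\Delta y)$, and put $\gamma(y)=(s+y,s-y)$. Then $\gamma(y^*)=\rho$ for $y^*=(\rho_1-\rho_2)/2$. The function $s$ is increasing, so $0<s<1$ on $[0,y^*]$.

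A WP step sends $\gamma(y)$ to $(s+y',s-y')$, where $y'=s\tanh(\Delta y)$. By (\ref{eq:bif}), $y'>y$ for small $y>0$. Equality $y'=y$ would make $\gamma(y)$ a polarized fixed point. Hence $y'>y$ on all of $(0,y^*)$.

The channel that returns $(s+y',s-y')$ to $\gamma(y)$ has $\beta_0=(1-y/y')s$ and $\beta_1=\beta_0+y/y'$. Both lie in $(0,1)$. By continuity, a nearby channel leads instead to $\gamma(y+\delta)$, with a step $\delta>0$ that is uniform on compact subsets of $(0,y^*)$. Therefore, from $\gamma(y_0)$ with any $y_0\in(0,y^*)$, finitely many operations reach means arbitrarily close to $\rho$.

\emph{Step 2: producing a weak bias.} We adapt the device of deleting a neighborhood from Ref.~\cite{MNS1}. Set aside a fixed set $Y$ of $\lceil\ln N\rceil$ vertices and put them in the cover. Run what follows for each of the at most $2N$ labelings of $Y$, and keep the smallest cover found. It suffices to analyze the correct labeling.

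For each $v\notin Y$, explore the ball of a fixed radius $L_1$ around $v$ in $G-Y$. With probability tending to one it is a tree with at most $\ln N$ vertices; otherwise we use arbitrary messages. Run the detection algorithm on the graph $G'$ left after deleting this ball and $Y$.

Given the exploration and the labels in the ball, the labels in $G'$ are independent with bias $O(\ln N/N)$. Its edge probabilities differ from those of SSBM on $|G'|$ vertices by a relative amount $O(\ln N/N)$. The two laws are thus at total variation distance $o(1)$, and detection succeeds with probability tending to one. On success, the fractions $\hat x_z$ of the two communities that receive $\hat z=1$ satisfy $|\hat x_1-\hat x_2|\ge\eta_0$.

Give each vertex on the boundary of the ball, and each vertex of $Y$, the bit $1$ if it has no neighbor in $G'$ with $\hat z=1$, and the bit $0$ otherwise. These edges have not been examined yet. Conditionally on all labels and on everything examined so far, the bits are independent with means $x=e^{-C\hat x}+o(1)$. Since $\Delta\ne0$, the gap $|x_1-x_2|$ exceeds a positive constant.

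The bits on $Y$ estimate $x$ with error $o(1)$ in probability. Using this estimate, apply to the boundary bits the channel that sends $x$ to $\gamma(y_0)$. Its parameters are within $O(y_0)$ of $s(0)\in(0,1)$, so it exists for a sufficiently small fixed $y_0$. The labeled ball with its boundary bits is now within total variation distance $o(1)$ of the input required in Step~1.

\emph{Step 3: assembling the cover.} Choose $m$, and then $L$, large. Choose $L_1$ so that Step~1 ends at depth $L+1$, with means so close to $\rho$ that all bits at that depth can be coupled, with probability close to one, to bits of means exactly $\rho$. Then $L$ further WP steps give the messages into $v$.

By (\ref{eq:forget}), these agree with the messages $u^L$ of Sec.~\ref{sec:stable}, except at an expected fraction of the vertices $v$ that can be made arbitrarily small. Apply rule $m$ to the computed messages. The rule has bounded range, and the neighborhoods of bounded radius have uniformly integrable sizes. The expected size of the resulting independent set is therefore at least $(\Psi^*-\eta')N$, for any prescribed $\eta'>0$ and large $N$.

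This set is never larger than $\alpha$, and $\alpha/N\to\Psi^*<1$. Markov's inequality gives our last result.

\begin{theorem}\label{th:alg}
Let $(c_{\rm in},c_{\rm out})$ satisfy (\ref{eq:region}), and let $\eta>0$. There is a randomized polynomial-time algorithm that takes the unlabeled graph and returns a vertex cover. For all large $N$, with probability at least $1-\eta$, its size is at most $1+\eta$ times the minimum.
\end{theorem}

\section{Summary}\label{sec:sum}

We proved that the Min-VC ratio of every sparse SBM is asymptotically at least $1-\Psi^*$. Equality holds precisely when a global maximizer of $\Psi$ passes the bug proliferation test. The proof replaces convexity of the interaction by a correlation inequality for cavity costs.

For two equal communities, the RS formula is exact on the region (\ref{eq:region}) and nowhere else. The reentrant boundary is the curve (\ref{eq:curve}), which starts at $(c_{\rm in},c_{\rm out})=(0,e)$ and has the asymptote $c_{\rm in}=e$. Nearly minimum covers can be found in polynomial time on the whole region.

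Several questions remain open. Where the formula fails, we prove a strict gap, but we neither determine the limiting ratio nor establish computational hardness. Our algorithm is approximate and uses community detection. We have not shown that WP from an unbiased random start breaks the symmetry by itself, as the simulations of Ref.~\cite{SK} suggest.

\end{document}
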